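\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title[Exceptional sets for orthogonal projections]{A short proof of the sharp
exceptional set bounds for projections onto lines and hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\subseteq\R^n$ be analytic with $\dim_H A=a$, and let $s\le\min\{a,k\}$.
The $k$-dimensional subspaces $V$ with $\dim_H(\pi_VA)<s$ form a null set.
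Cholak, Cs\"ornyei, Lutz, Lutz, Mayordomo and Stull found a lower bound for the
largest possible dimension of this set, and deduced from the planar theorem of
Ren and Wang that it is the exact value when $k=1$ or $k=n-1$. We give a shorter
proof of their theorem, without induction. The lower bound comes from one
explicit product of Cantor sets. Both upper bounds come from one generic change
of coordinates, which takes the problem directly to the plane.
\end{abstract}

\maketitle

\section{Introduction}

By Marstrand's theorem \cite{Mar}, an analytic set $A\subseteq\R^2$ of Hausdorff
dimension $a$ has an orthogonal projection $\pi_eA$ of dimension $\min\{a,1\}$
in almost every direction $e\in S^1$. For $s\le\min\{a,1\}$, Kaufman \cite{Kau68}
showed that the directions with $\dim_H(\pi_eA)<s$ form a set of dimension at
most $s$. The optimal estimate was predicted by Oberlin \cite{Obe} and
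established by Ren and Wang.

\begin{theorem}[{\cite[Theorem 1.2]{RW}}]\label{thm:RW}
If $B\subseteq\R^2$ is Borel and $0<u\le\min\{\dim_HB,1\}$, then
\[
 \dim_H\{e\in S^1\mid \dim_H(\pi_eB)<u\}\le\max\{2u-\dim_HB,\,0\}.
\]
\end{theorem}

To pose the question in $\R^n$, write $G(n,k)$ for the Grassmannian of
$k$-dimensional subspaces and $\pi_V$ for the orthogonal projection onto $V$.
The quantity of interest is
\[
 T_{n,k}(a,s)=\sup_A\,\dim_H\{V\in G(n,k)\mid\dim_H(\pi_VA)<s\},
\]
where $A$ runs through the analytic subsets of $\R^n$ of dimension $a$, and
$\dim_H\emptyset=0$. The nontrivial range of parameters is
\begin{equation}\label{eq:range}
 1\le k\le n-1,\qquad 0<a\le n,\qquad \max\{0,a-n+k\}<s\le\min\{a,k\}.
\end{equation}
There are two classical estimates,
\begin{equation}\label{eq:classical}
 T_{n,k}(a,s)\le k(n-k)+s-k\qquad\text{and}\qquad T_{n,k}(a,s)\le k(n-k)+s-a.
\end{equation}
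The first is due to Mattila \cite{Mat75}, and the second to Falconer \cite{Fal}
and Peres and Schlag \cite{PS}. After improvements by He \cite{He}, Gan
\cite{GanBL} and others, Cholak, Cs\"ornyei, N.~Lutz, P.~Lutz, Mayordomo and
Stull \cite{C+} determined $T_{n,1}$ and $T_{n,n-1}$. We express their answer as
follows, writing $x_+=\max\{x,0\}$.

\begin{definition}\label{def:S}
Given parameters satisfying \eqref{eq:range}, write
\[
 s=q+\alpha,\qquad a-s=p+\beta,\qquad
 p,q\in\Z,\quad 0<\alpha\le1,\quad 0\le\beta<1.
\]
Thus $0\le q\le k-1$ and $0\le p\le n-k-1$. Put
\[
 d=k(n-k)-(p+1)(k-q),\qquad S_{n,k}(a,s)=d+(\alpha-\beta)_+.
\]
\end{definition}

This is the function $S_{n,k}$ of \cite{C+}, because $p=\floor{a-s}$,
$q=\ceil{s}-1$ and $\alpha-\beta=\floor{a-s}+2s-a-\ceil{s}+1$. Our purpose is to
give a simpler proof of their main theorem.

\begin{theorem}[\cite{C+}]\label{thm:main}
For all parameters satisfying \eqref{eq:range} we have
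$T_{n,k}(a,s)\ge S_{n,k}(a,s)$, with equality if $k=1$ or $k=n-1$.
\end{theorem}

Equality for all $k$ is conjectured in \cite{C+}, and we do not address that
conjecture. Over prime fields, Gan \cite{GanFp} has reduced the analogous problem
to the plane for every $k$. The upper bound for $n=2$ is Theorem~\ref{thm:RW},
which we take as an input, as \cite{C+} does. The task is to pass from the plane
to $\R^n$.

\begin{remark}
The only earlier proof we know is the one in \cite{C+}; a discretized form of its
scheme appears in \cite{CS}. It consists of three inductions on $n$. The
induction for the lower bound starts from a quoted planar example and has four
cases. The two inductions for the upper bounds have three cases each and rest on
four reduction lemmas. They use Mattila's slicing theorem, and they need both
estimates in \eqref{eq:classical} at endpoints.

The proof below has no induction and no endpoint cases, and it constructs the
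planar example. Two short lemmas serve for both $k=1$ and $k=n-1$, and these two
values are distinguished only in a final piece of linear algebra. Neither
\eqref{eq:classical} nor Mattila's slicing theorem is assumed. We obtain the
large slices we need from the projection theorem, by adding a Cantor set.
\end{remark}

\begin{remark}
Several ideas are borrowed. The strategy of reaching Theorem~\ref{thm:RW} by
generically slicing and projecting both $A$ and its exceptional set is from
\cite{C+}. So is the Fubini argument in Lemma~\ref{lem:pencil}, which adapts the
proof of their fourth reduction lemma. The statement of
Lemma~\ref{lem:section}(a) combines the slicing and projection theorems of
\cite{Mar,Mat75}. Its proof tests dimension against an auxiliary set of
complementary dimension, in the spirit of the codimension method in probability
\cite{Tay}. Planar examples with many exceptional directions go back to
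\cite{Kau69,KM}. Ours is a Cantor set version of Elekes's unbalanced grid
\cite{Ele}; for related product constructions see \cite[Section 4]{MO} and
\cite[Section 3]{OR}.
\end{remark}

\section{Proof of lower bound}

We build a planar example and then place it in $\R^n$ in one step. Here and later
we use the product inequalities \cite[Theorem 8.10]{Mat95}: for nonempty Borel
sets $F$ and $F'$, with $F'$ bounded,
\begin{equation}\label{eq:product}
 \dim_HF+\dim_HF'\le\dim_H(F\times F')\le\dim_HF+\overline{\dim}_BF',
\end{equation}
where $\overline{\dim}_B$ is upper box dimension. In particular,
$\dim_H(F\times\R^j)=\dim_HF+j$.

For $0\le\gamma<1$, let $D_\gamma$ be the set of positive integers outside
$\bigcup_{j\ge1}(\gamma j!,\,j!]$, and let
\[
 C_\gamma=\Big\{\sum_{i\in D_\gamma}b_i2^{-i}\Bigm| b_i\in\{0,1\}\Big\}.
\]
This set is compact, and $C_0=\{0\}$. Truncating the sum shows that
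\begin{equation}\label{eq:grid}
 C_\gamma\subseteq 2^{-\floor{\gamma N}}\Z+[0,2^{-N}]
 \qquad\text{whenever $N$ is a factorial.}
\end{equation}
For $\gamma>0$, the lower density of $D_\gamma$ is attained along the right
endpoints $j!$ of the deleted blocks, where
$\#(D_\gamma\cap[1,j!])=\gamma j!+O((j-1)!)$. It therefore equals $\gamma$. The
mass distribution principle, applied with independent fair digits $b_i$, gives
$\dim_HC_\gamma\ge\gamma$.

Fix $0<\varepsilon<\min\{\alpha,1-\beta\}$, and put
\[
 \alpha'=\alpha-\varepsilon,\qquad \beta'=\beta+\varepsilon,\qquad
 \gamma=(\alpha'-\beta')_+.
\]
By \eqref{eq:product} and \eqref{eq:grid},
$\dim_H(C_{\alpha'}\times C_{\beta'})=\alpha+\beta$. Moreover,
\begin{equation}\label{eq:planar}
 \dim_H(C_{\alpha'}+\theta C_{\beta'})\le\alpha'
 \qquad\text{for every }\theta\in C_\gamma.
\end{equation}
Indeed, if $\gamma=0$ then $\theta=0$, and otherwise
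$\floor{\gamma N}+\floor{\beta'N}\le\floor{\alpha'N}$. In either case
\eqref{eq:grid} shows that, for every factorial $N$, the set
$C_{\alpha'}+\theta C_{\beta'}\subseteq[0,2]$ lies within $3\cdot2^{-N}$ of
$2^{-\floor{\alpha'N}}\Z$. So it is covered by $O(2^{\alpha'N})$ intervals of
length $2^{-N}$.

Now define a compact subset of $\R^k\times\R^{n-k}$ by
\[
 A=\big([0,1]^q\times C_{\alpha'}\times\{0\}^{k-q-1}\big)\times
   \big([0,1]^p\times C_{\beta'}\times\{0\}^{n-k-p-1}\big).
\]
Its dimension is $p+q+\alpha+\beta=a$. For a $k\times(n-k)$ matrix $X$, let $V_X$
be the row space of $(I\ \,X)$. The map $X\mapsto V_X$ is a smooth chart of
$G(n,k)$. The maps $\pi_{V_X}$ and $(x,z)\mapsto x+Xz$ have the same kernel, so
they send $A$ to sets of equal dimension.

Consider the matrices $X$ with $X_{ij}=0$ whenever $i\ge q+1$ and $j\le p+1$,
except that the corner entry $\theta=X_{q+1,p+1}$ may be any point of $C_\gamma$.
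The other $d$ entries are free, so these matrices form a copy of
$C_\gamma\times\R^d$. For each of them,
\[
 \{x+Xz\mid(x,z)\in A\}\subseteq
 \R^q\times(C_{\alpha'}+\theta C_{\beta'})\times\{0\}^{k-q-1}.
\]
By \eqref{eq:planar}, $\dim_H(\pi_{V_X}A)\le q+\alpha'<s$. Hence
$T_{n,k}(a,s)\ge d+(\alpha-\beta-2\varepsilon)_+$, and we let $\varepsilon\to0$.
\qed

\section{Proof of upper bounds}

The idea is to consider a one-parameter family, or pencil, of projections of rank
$p+q+1$. In almost every coordinate system, Theorem~\ref{thm:RW} shows that few
members of the pencil compress $A$. If $A$ had too many exceptional subspaces,
then in a positive measure set of coordinate systems many members of the pencil
would compress $A$. Both assertions rest on the same operation.

\begin{definition}
Let $c\ge0$ and $r\ge1$ be integers with $c+r\le n$. For $F\subseteq\R^n$ and
$y\in\R^c$, put
\[
 F^r_y=\{w\in\R^r\mid (y,w,z)\in F\text{ for some }z\in\R^{n-c-r}\}.
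\]
That is, we fix the first $c$ coordinates, keep the next $r$, and discard the
rest.
\end{definition}

Unless another measure is named, we use Lebesgue measure, both for vectors and
for matrices in $\GL_n=\GL_n(\R)$. The space $\R^0$ is a point of measure one.

\begin{lemma}\label{lem:section}
Let $c,r$ be as above, let $0<\sigma<r$, and let $F\subseteq\R^n$ be compact with
$\dim_HF>c+\sigma$. Call $(g,y)\in\GL_n\times\R^c$ \emph{good} if
$\dim_H (gF)^r_y\ge\sigma$.
\begin{enumerate}
\item[(a)] For almost every $g$, the set of $y$ with $(g,y)$ good has positive
measure.
\item[(b)] If $c\ge1$, then for every $y\ne0$, the set of $g$ with $(g,y)$ good
has positive measure.
\end{enumerate}
\end{lemma}

For $0\le c\le n-2$, our pencil consists of the maps
\[
 P_\theta:\R^c\times\R^2\times\R^{n-c-2}\to\R^c\times\R,\qquad
 P_\theta(y,w_1,w_2,z)=(y,\,w_2-\theta w_1),\qquad\theta\in\R.
\]

\begin{lemma}\label{lem:pencil}
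Let $0<u<1$ and $0\le\beta<1$, and let $A\subseteq\R^n$ be compact with
$\dim_HA>c+u+\beta$. For almost every $g\in\GL_n$, the set
\[
 \Theta_g=\{\theta\in\R\mid\dim_H(P_\theta gA)<c+u\}
\]
has dimension at most $(u-\beta)_+$.
\end{lemma}

We first record the textbook facts we use, then prove the two lemmas, and finally
deduce the upper bounds.

\begin{remark}\label{rmk:borel}
The sets defined by conditions on dimension in this section are Borel when the
underlying set $A$ or $F$ is compact. Each condition concerns a locally bounded
family of compact sets $K_\omega$ with closed graph, such as $\pi_VA$ or
$(gF)^r_y$. An open cover of $K_\omega$ also covers $K_{\omega'}$ for $\omega'$
near $\omega$, so the Hausdorff content $\mathcal H^t_\infty(K_\omega)$ is upper
semicontinuous in $\omega$. For $u>0$, we have $\dim_HK_\omega<u$ exactly when
$\mathcal H^t_\infty(K_\omega)=0$ for some rational $t\in(0,u)$.
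\end{remark}

\subsection{Standard results}

Besides \eqref{eq:product}, we need three facts.
\begin{enumerate}
\item[(F1)] \emph{Frostman's lemma} \cite[Appendix B]{BP}. An analytic subset of
$\R^n$ of dimension greater than $t\ge0$ has a compact subset of dimension
greater than $t$, which carries a probability measure vanishing on all sets of
dimension at most $t$.
\item[(F2)] \emph{The projection theorem} \cite{Mar,Mat75}. If $F\subseteq\R^N$
is compact and $\dim_HF>m$, then $LF\subseteq\R^m$ has positive measure for
almost every $m\times N$ matrix $L$. (This is equivalent to the usual statement
on $G(N,m)$, since the row space of a Gaussian matrix is uniformly distributed.)
\item[(F3)] \emph{The elementary upper bound for fibres}
\cite[Theorem 7.7]{Mat95}. If $F\subseteq\R^c\times\R$ and $\dim_HF<c+u$ with
$u>0$, then $\dim_H\{w\mid(y,w)\in F\}<u$ for almost every $y\in\R^c$.
\end{enumerate}

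\subsection{Proofs of Lemmas \ref{lem:section} and \ref{lem:pencil}}

\begin{proof}[Proof of Lemma \ref{lem:section}]
(a) Let $C\subseteq\R^r$ be a compact set whose Hausdorff and box dimensions both
equal $r-\sigma$, for instance a product of $r$ self-similar Cantor sets. Then
$\dim_H(F\times C)>c+r$. By (F2), the set $LF+MC$ has positive measure for almost
every pair of linear maps $L:\R^n\to\R^{c+r}$ and $M:\R^r\to\R^{c+r}$. Fix an
injective $M$ for which this holds for almost every $L$, and choose
$R\in\GL_{c+r}$ with $RMw=(0,w)$ for all $w\in\R^r$. Since $L\mapsto RL$ is a
linear bijection, it follows that
\[
 LF+(\{0\}\times C)\quad\text{has positive measure for almost every }L.
\]
Take $L$ to consist of the first $c+r$ rows of $g$. The fibre of this set over
$y\in\R^c$ is then $(gF)^r_y+C$. So for almost every $g$, Fubini's theorem gives
a positive measure set of $y$ for which $(gF)^r_y+C$ has positive measure in
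$\R^r$. This sum is a linear image of $(gF)^r_y\times C$, so \eqref{eq:product}
yields $r\le\dim_H(gF)^r_y+r-\sigma$. Thus $(g,y)$ is good.

(b) By (a), Remark~\ref{rmk:borel} and Fubini's theorem, the assertion holds for
some $y_0\ne0$. Given $y\ne0$, choose $Q\in\GL_c$ with $Qy_0=y$. Then
$((Q\oplus I)gF)^r_y=(gF)^r_{y_0}$ for all $g$, so the assertion holds for $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pencil}]
Put $B_y=(gA)^2_y\subseteq\R^2$. By Lemma~\ref{lem:section}(a), for almost every
$g$ the set $Y=\{y\in\R^c\mid\dim_HB_y\ge u+\beta\}$ has positive measure. Fix
such a $g$, and suppose that $\dim_H\Theta_g>(u-\beta)_+$. By (F1), $\Theta_g$
carries a probability measure $\nu$ that vanishes on sets of dimension at most
$(u-\beta)_+$.

The fibre of $P_\theta gA$ over $y$ is $\ell_\theta B_y$, where
$\ell_\theta(w)=w_2-\theta w_1$ is, up to scaling, the orthogonal projection onto
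the line spanned by $(-\theta,1)$. Consider the Borel set
\[
 Z=\{(y,\theta)\in Y\times\Theta_g\mid\dim_H(\ell_\theta B_y)<u\}.
\]
For each $y\in Y$, Theorem~\ref{thm:RW} shows that
$\{\theta\mid(y,\theta)\in Z\}$ has dimension at most $(u-\beta)_+$, and hence is
$\nu$-null. For each $\theta\in\Theta_g$, (F3) shows that $(y,\theta)\in Z$ for
almost every $y\in Y$. Since $Y$ has positive measure, this contradicts Fubini's
theorem.
\end{proof}

\subsection{Proof of upper bound when $k=1$ or $k=n-1$}

Let $A\subseteq\R^n$ be analytic of dimension $a$. Use the notation of
Definition~\ref{def:S}, and define the pencil $P_\theta$ with $c=p+q\le n-2$.
Note that
\[
 p=0,\ \ d=q=c\quad\text{if }k=n-1;\qquad\qquad
 q=0,\ \ d=n-2-c\quad\text{if }k=1.
\]
The exceptional set of $A$ is the union, over rational $u\in(0,\alpha)$, of the
sets
\[
 E_u=\{V\in G(n,k)\mid\dim_H(\pi_VA)<q+u\}.
\]
It therefore suffices to fix $u$ and prove that $\dim_HE_u\le d+(u-\beta)_+$.
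Since $a>c+u+\beta$, by (F1) we may replace $A$ by a compact subset of dimension
greater than $c+u+\beta$. This can only enlarge $E_u$, which is now Borel.

Suppose the bound fails. As $u<1$, there is a $t$ with $(u-\beta)_+<t<1$ and
$\dim_HE_u>d+t$. Say that a nonzero vector $v$ \emph{represents} $V$ if it spans
$V^\perp$ (when $k=n-1$) or $V$ (when $k=1$). For $n=2$, either convention may be
used. The vectors representing members of $E_u$ form a Borel cone of dimension
$\dim_HE_u+1$. By (F1), this cone contains a compact set $F$ with
$\dim_HF>d+1+t$.

Apply Lemma~\ref{lem:section}(b) to $F$ with $r=1$ and $\sigma=t$, fixing the
first $d+1$ coordinates to be $(0,\dots,0,1)$. For a positive measure set of
$h\in\GL_n$, the set
\[
 \Sigma_h=\{\theta\in\R\mid hv=(0_d,1,\theta,\xi)
 \text{ for some }v\in F,\ \xi\in\R^{n-d-2}\}
\]
has dimension at least $t$. Here $0_d$ is the origin of $\R^d$. We claim that
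there is a diffeomorphism $h\mapsto g$ of $\GL_n$ such that
$\Sigma_h\subseteq\Theta_g$. This gives $\dim_H\Theta_g\ge t>(u-\beta)_+$ for a
positive measure set of $g$, contradicting Lemma~\ref{lem:pencil}. To prove the
claim, let $hv=(0_d,1,\theta,\xi)$, where $v$ represents $V\in E_u$.

\medskip
\noindent\textbf{Case $k=n-1$.} Take $g=h$. As $d=c$, we have $P_\theta gv=0$.
Thus $P_\theta g=P_\theta g\,\pi_V$, and
\[
 \dim_H(P_\theta gA)\le\dim_H(\pi_VA)<q+u=c+u.
\]

\noindent\textbf{Case $k=1$.} Define $J\in\GL_n$ by
$J(\eta,\lambda_1,\lambda_2,\xi)=(\xi,-\lambda_2,\lambda_1,\eta)$ for
$\eta\in\R^d$ and $\xi\in\R^c$, and take $g$ to be the inverse transpose of $Jh$.
If $gx=(y,w_1,w_2,z)$, then
\[
 v\cdot x=Jhv\cdot gx=\xi\cdot y+w_2-\theta w_1,
 \qquad\text{so}\qquad P_\theta gx=(y,\,v\cdot x-\xi\cdot y).
\]
Thus $P_\theta gA$ is contained in a linear image of $\R^c\times\pi_VA$, and
\[
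 \dim_H(P_\theta gA)\le c+\dim_H(\pi_VA)<c+u.
\]

In both cases $\theta\in\Theta_g$. This proves the claim, and with it
Theorem~\ref{thm:main}. \qed

\end{document}
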